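\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}

\begin{document}

\title{A spacing inequality for $s$-wave energy levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_0<E_1<\cdots$ be the Dirichlet eigenvalues of $-d^2/dr^2+V$ on the
half-line. We prove the inequality
\[
E_{n+1}-E_n>E_n-E_{n-1},
\]
conjectured by Martin, Richard and Taxil when $V$ and $V''+3V'/r$ are
increasing, for all $n$ beyond an index that does not depend on $V$. We also
disprove Martin's conjecture that the opposite inequality holds for every
concave potential.
\end{abstract}

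\maketitle

In 1990 Martin, Richard and Taxil \cite{MRT} asked how the shape of a central
potential governs the spacing of its levels of angular momentum zero. These are
the eigenvalues $E_0<E_1<\cdots$ of
\[
-u''+Vu=Eu\quad\text{on }(0,\infty),\qquad u(0)=0 .
\]
For $V=r^2$ they are equally spaced. For small perturbations of $r^2$ it is
shown in \cite{MRT} that
\begin{equation}\label{main}
E_{n+1}-E_n>E_n-E_{n-1}
\end{equation}
if $Z:=\frac{d}{dr}\,r^5\frac{d}{dr}\frac1r\frac{dV}{dr}$ is positive, and that
the opposite inequality holds if $Z$ is negative. For general potentials the
following two conjectures are recorded in Martin's survey
\cite[Section~3]{M}; see \cite{GM} for the background.
\begin{itemize}
\item[(A)] If $V$ is increasing and $Z>0$, then the spacings increase with $n$.
\item[(B)] If $V$ is concave, then the spacings decrease with $n$.
\end{itemize}
In (A) the monotonicity of $V$ cannot be dropped \cite{M}. There is a companion
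conjecture for $Z<0$, which we do not discuss. Conjecture (B) concerns the
potentials used for quarkonium, and it is true in the WKB approximation. In
contrast with the first gap, for which sharp bounds are known \cite{AB,L}, we
have found no non-perturbative treatment of (A) or (B) in the literature.

Put
\[
Q:=V''+\frac3r\,V' .
\]
Then $Z=r^4Q'$, so the hypothesis of (A) says that $Q$ increases. We prove (A)
above a universal level, and we show that (B) fails by an unbounded factor.

\begin{theorem}\label{thm:A}
There is an absolute constant $n_0$ with the following property. Let
$V\in C^2(0,\infty)$ be nondecreasing, with $r^2V(r)\to0$ as $r\to0$. If $Q$ is
nondecreasing and not constant, then \eqref{main} holds for all $n\ge n_0$.
\end{theorem}

\begin{theorem}\label{thm:B}
There is a smooth, increasing, concave function $V$ on $[0,\infty)$, tending to
infinity, for which
\[
\limsup_{n\to\infty}\frac{E_{n+1}-E_n}{E_n-E_{n-1}}=\infty .
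\]
\end{theorem}

\begin{rem}
Theorem~\ref{thm:B} settles (B). Theorem~\ref{thm:A} falls short of (A): the
indices $1\le n<n_0$ remain open, and since the proof uses compactness it gives
no value for $n_0$. On the other hand, the same $n_0$ serves for potentials
arbitrarily close to $r^2$, where the two sides of \eqref{main} are arbitrarily
close, and for potentials with arbitrarily steep walls. The condition at $r=0$
excludes a term $c/r^2$, which would amount to a change of angular momentum.
Under the other hypotheses $Q$ is constant only for $V=a+br^2$.
\end{rem}

The proof of Theorem~\ref{thm:A} rests on an exact formula, valid for every $n$,
which expresses the difference of two consecutive gaps as a covariance of $Q$
with an explicit function $\Xi$. We then show that $\Xi$, although it
oscillates, increases on average.

Until the end of that proof, $V$ satisfies the hypotheses of
Theorem~\ref{thm:A}.

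\begin{lemma}\label{lem:shape}
The limit $V(0+)$ is finite; normalize it to be $0$. Then $0\le V''\le Q$, the
function $V(r)/r^2$ is nondecreasing and eventually positive, and
\begin{equation}\label{Qbound}
V(r')-V(r)\ge \tfrac18\,Q(r)\,(r'-r)^2\qquad 0<r<r' .
\end{equation}
\end{lemma}

\begin{proof}
Since $(r^3V')'=r^3Q$, the nonnegative function $r^3V'$ is monotone near $0$.
Its limit there is $0$ because $r^2V\to0$. Hence
\begin{equation}\label{VQ}
V'(r)=r\int_0^1\theta^3Q(\theta r)\,d\theta .
\end{equation}
As $V'\ge0$ and $Q$ is nondecreasing, this forces $Q\ge0$. It also shows that
$V'/r$ is nondecreasing and at most $Q/4$, and that $V'(x)\ge Q(r)(x-r)/4$ for
$x>r$. All assertions follow.
\end{proof}

It is convenient to consider $-\hbar^2d^2/dr^2+V$ with a parameter $\hbar>0$.
Fix $n\ge1$ and write $E=E_n$ and $E_{n\pm1}=E\pm\hbar\Omega_\pm$. Let $u$ and
$u_\pm$ be corresponding real eigenfunctions with positive derivative at $0$.
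Define
\begin{gather*}
e:=\hbar^2u'^2+(E-V)u^2,\qquad S:=re-\hbar^2uu',\\
S_\pm:=S\pm\tfrac12\hbar\Omega_\pm ru^2,\qquad
F_\pm(r):=\int_0^r uu_\pm=-\int_r^\infty uu_\pm ,\qquad
q_\pm:=Q-\tfrac12\Omega_\pm^2 .
\end{gather*}
We collect some elementary facts.

The function $e$ is integrable and $e'=-V'u^2$, so
\begin{equation}\label{e}
e(r)=\int_r^\infty V'u^2>0 .
\end{equation}
Where $V\ge E$, the function $|u|$ is convex and decreasing, and \eqref{e} gives
$-\hbar u'/u\ge\sqrt{V-E}$. Thus $u$, $u'$, $e$ and $S$ decay faster than any
exponential. The same remarks apply to $u_\pm$.

Next, $S'=(2(E-V)-rV')u^2$. The first factor is nonincreasing and $S$ vanishes
at $0$ and at $\infty$. Hence $S>0$ on $(0,\infty)$.

Finally,
\begin{equation}\label{wr}
\hbar\,(u'u_\pm-uu_\pm')=\pm\Omega_\pm F_\pm ,
\end{equation}
and $F_\pm>0$ on $(0,\infty)$. This property of consecutive eigenfunctions is
well known, see e.g.\ \cite{A}. Indeed, if $F_\pm(r)=0$, then $u$ and $u_\pm$
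would satisfy a common boundary condition at $r$. The one with the higher energy
would then have more zeros than the other both in $(0,r)$ and in $(r,\infty)$,
which is impossible.

By \eqref{wr}, $F_\pm$ is a positive solution of
$-\hbar(F'/u^2)'=\pm\Omega_\pm F/u^2$. For the harmonic oscillator $S_\pm$
solves the same equation. In general we compare the two by the classical ground
state transform, that is, by passing to their quotient; see \cite{KPP} for a
short account of this device in the discrete setting. The identity
$\int q_\pm rF_\pm=0$ below is a hypervirial relation in the sense of \cite{H}.
The functions $S_\pm$ are Wronskians of $u$ with its images under the ladder
operators of an oscillator, and ladder operators are also the tool of \cite{MRT}.

\begin{lemma}[Ground state transform]\label{lem:GST}
The functions $s_\pm(r):=-\int_0^r q_\pm(x)\,xF_\pm(x)\,dx$ are nonnegative and
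vanish at infinity. The functions $S_\pm$ are positive, and
$h_\pm:=F_\pm/S_\pm$ are bounded and satisfy
\begin{equation}\label{h}
h_\pm'=-\frac{s_\pm u^2}{S_\pm^2}\le0 .
\end{equation}
\end{lemma}

\begin{proof}
Away from the zeros of $u$ put
\[
\tilde s:=\frac{S_\pm'F_\pm-S_\pm F_\pm'}{u^2}
=F_\pm\frac{S_\pm'}{u^2}-S_\pm\frac{u_\pm}{u}.
\]
From $(ru'/u)'=-S/(\hbar u)^2$ and \eqref{wr} we get
\[
\Big(\frac{S_\pm'}{u^2}\Big)'=-rQ\mp\frac{\Omega_\pm S}{\hbar u^2},\qquad
\Big(\frac{u_\pm}{u}\Big)'=\mp\frac{\Omega_\pm F_\pm}{\hbar u^2},
\]
and therefore $\tilde s'=-q_\pm rF_\pm$. Using \eqref{wr} once more,
\begin{multline*}
\tilde s=\big(2(E-V)-rV'\pm\tfrac12\hbar\Omega_\pm\big)F_\pm+\hbar^2u'u_\pm\\
-r\big(\hbar^2u'u_\pm'+(E-V\pm\tfrac12\hbar\Omega_\pm)uu_\pm\big).
\end{multline*}
So $\tilde s$ is continuous and vanishes at $0$, which gives $\tilde s=s_\pm$.
It also vanishes at infinity, since $V\le rV'$ and since
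$V'(r)F_\pm(r)\le\int_r^\infty V'|uu_\pm|$ decays rapidly by \eqref{e}. As
$q_\pm$ is nondecreasing, it follows that $s_\pm\ge0$. Thus
$(S_\pm/F_\pm)'=s_\pm u^2/F_\pm^2\ge0$. Moreover
\begin{equation}\label{h0}
\lim_{r\to0}\frac{S_\pm}{F_\pm}
=\big(2E\pm\tfrac32\hbar\Omega_\pm\big)\frac{u'(0)}{u_\pm'(0)}>0,
\end{equation}
because $\hbar\Omega_-<E$. This proves the lemma.
\end{proof}

Let $I:=\int_0^\infty rF_+\,dr$, and let $\mu$ be the probability measure
$I^{-1}rF_+\,dr$. We write $\mu_t:=\mu((0,t))$. Put $\eps:=ru^2/S_+$ and
$\sigma:=S_-/S_+\in(0,1]$, and define
\[
\Xi:=A+B,\qquad A:=\eps h_-,\qquad B(r):=\int_0^r(1+\sigma)\,\eps\,|h_-'| .
\]
The functions $A$ and $B$ are nonnegative and bounded, and $B$ is
nondecreasing. Denote by $M$, $\underline M(t)$ and $\overline M(t)$ the
$\mu$-averages of $\Xi$ over $(0,\infty)$, $(0,t)$ and $(t,\infty)$,
respectively, and set
\begin{equation}\label{K}
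K(t):=\int_0^t(M-\Xi)\,d\mu
=\mu_t(1-\mu_t)\big(\overline M(t)-\underline M(t)\big).
\end{equation}

\begin{pro}[Covariance formula]\label{prop:cov}
For every $n\ge1$,
\[
\frac{E_{n+1}-2E_n+E_{n-1}}{\hbar^2}\int_0^\infty\frac{F_-}{S_+}\,d\mu
=\int_0^\infty K(t)\,dQ(t).
\]
Moreover, $\Xi$ is nondecreasing to the right of the last zero of $u$.
\end{pro}

\begin{proof}
Let $k:=F_-/S_+=\sigma h_-$, $\Theta:=ru^2/F_-$ and
$\omega:=\hbar(\Omega_++\Omega_-)/2$. Since $S_+=S_-+\omega ru^2$, we have
$\sigma=1-\omega\eps$, $\eps=k\Theta$ and $1/k=1/h_-+\omega\Theta$. The first
two relations give
\begin{equation}\label{Xi}
k^2\Theta'=k\eps'-\eps k'=h_-\eps'-\sigma\eps h_-'=\Xi' .
\end{equation}
The third, together with \eqref{h}, gives $\omega\Xi'=-k'-s_-u^2/S_+^2$.
Multiply this by $s_+$, use \eqref{h} for $h_+$, and integrate by parts. There
are no boundary terms, since $k$ and $h_+$ are bounded and $s_\pm$ vanish at
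both ends. We obtain
\begin{align*}
\omega\int_0^\infty s_+\Xi'&=\int_0^\infty(s_-h_+'-s_+k')
=\int_0^\infty(s_+'k-s_-'h_+)\\
&=\int_0^\infty(q_--q_+)\frac{rF_+F_-}{S_+}
=\frac{\Omega_+^2-\Omega_-^2}{2}\,I\int_0^\infty k\,d\mu .
\end{align*}
On the other hand $\int q_+\,d\mu=0$, so
\[
\int_0^\infty s_+\Xi'=I\int_0^\infty q_+\Xi\,d\mu
=I\int_0^\infty Q\,(\Xi-M)\,d\mu=I\int_0^\infty K\,dQ .
\]
This proves the formula.

To the right of the last zero of $u$, the quotient $u_-/u$ increases by
\eqref{wr}. It is negative near infinity because $F_->0$. Hence it is negative
throughout, and $|u_-/u|$ decreases. Also $\log|u|$ is concave there, because
$(u'/u)'=-e/(\hbar u)^2$. Consequently
\[
\frac{F_-(r)}{u(r)^2}=\int_0^\infty\frac{u(r+x)^2}{u(r)^2}\,
\Big|\frac{u_-}{u}(r+x)\Big|\,dx
\]
decreases in $r$. So $\Theta$ increases, and by \eqref{Xi} so does $\Xi$.
\end{proof}

We now consider an arbitrary sequence of pairs $(V,n)$ with $n\to\infty$, and
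suppress its index. Limits and the word ``eventually'' refer to this sequence,
and we pass to subsequences freely. By rescaling $r$ and the energy we arrange
that
\[
V(0)=0,\qquad V(1)=E=1 .
\]
This preserves the hypotheses on $V$ and determines $\hbar$. The $n$ positive
zeros of $u$ lie in $(0,1)$ and are at least $\pi\hbar$ apart, so $\hbar\to0$.

By Lemma~\ref{lem:shape}, $V\le r^2$ on $[0,1]$, $V\ge r^2$ on $[1,\infty)$, and
$0\le V''\le Q\le8(1-r)^{-2}$ on $(0,1)$. We may therefore assume that
$Q\to Q_\infty$ pointwise on $(0,1)$, and that $V\to V_\infty$ in $C^1$ on
compact subsets of $[0,1)$. Put
\begin{gather*}
P:=\sqrt{1-V_\infty}\ge\sqrt{1-r^2},\qquad \tau(r):=\int_0^r\frac{dx}{2P},\qquad
\Omega:=\frac{\pi}{\tau(1)},\\
f(r):=\frac{\sin\Omega\tau(r)}{\Omega r},\qquad g:=\frac fP .
\end{gather*}
Then $f(0+)=g(0+)=1/2$ and $f(1-)=0$. Note that $P(1-)$ may be positive, in
which case the potentials develop a wall at $r=1$.

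Let $v$ be a solution with $v(0)=0$ at an energy $\lambda$, and put
$p=\sqrt{\lambda-V}$. The Pr\"ufer variables defined by
$v=Rp^{-1/2}\sin\ph$, $\hbar v'=Rp^{1/2}\cos\ph$, $\ph(0)=0$ satisfy
\[
\ph'=\frac p\hbar+\frac{p'}{2p}\sin2\ph,\qquad
(\log R)'=-\frac{p'}{2p}\cos2\ph .
\]
We normalize all eigenfunctions by $R(0)=1$. On an interval $[0,\rho]$,
$\rho<1$, on which $p$ is bounded below, $V'$ and $V''$ are bounded, and one
integration by parts gives
\begin{equation}\label{wkb}
R=1+O(\hbar),\qquad \ph(r)=\frac1\hbar\int_0^rp+O(\hbar).
\end{equation}
Below, $\ph$ denotes the phase of $u$.

\begin{lemma}[Classical limit]\label{lem:limit}
We have $\Omega_\pm\to\Omega$, and $F_\pm\to rf$ locally uniformly on $[0,1)$.
Moreover,
\begin{equation}\label{tight}
\lim_{\rho\uparrow1}\ \limsup\int_\rho^\infty
\big(r^2(u^2+u_+^2+u_-^2)+rF_++rF_-\big)\,dr=0 .
\end{equation}
\end{lemma}

\begin{proof}
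Since $F_\pm>0$, the zeros of $u$ and $u_\pm$ interlace, so their numbers in
$(0,1/2]$ differ by at most one. The number of zeros in $(0,1/2]$ is monotone in
the energy $\lambda$, and for $\lambda\ge1/2$ it equals
$(\pi\hbar)^{-1}\int_0^{1/2}p+O(1)$. Hence $\Omega_\pm$ are bounded, and we may
assume $\Omega_\pm\to\Omega_\pm^*$. By \eqref{wkb} the phase of $u_\pm$ minus
that of $u$ tends to $\pm\Omega_\pm^*\tau$. Therefore
\begin{equation}\label{Flim}
F_\pm(r)\to\int_0^r\frac{\cos\Omega_\pm^*\tau}{2P}
=\frac{\sin\Omega_\pm^*\tau(r)}{\Omega_\pm^*}
\end{equation}
locally uniformly on $[0,1)$, where the right side means $\tau(r)$ if
$\Omega_\pm^*=0$.

Let $v$ be one of $u,u_\pm$, and let $e_v$ be its analogue of $e$. Then $e_v$
decreases and $e_v\to P$ on $[0,1)$. By \eqref{e} and convexity,
$\int_r^\infty v^2\le e_v(r)/V'(r)$.

If $P(1-)=0$, then for $\rho$ near $1$ we eventually have $V'(\rho)\ge1/2$, and
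so $\limsup\int_\rho^\infty v^2\le2P(\rho)$.

If $P(1-)=2\eta>0$, define $r'$ by $V(r')=1-\eta^2$. Then $r'\to1$ and, by
convexity, $V'(r')\to\infty$. Thus $\int_{r'}^\infty v^2\to0$. On $[0,r']$ we
eventually have $v^2\le2e_v/\eta^2\le4/\eta^2$.

In both cases $\lim_{\rho\uparrow1}\limsup\int_\rho^\infty v^2=0$. The weight
$r^2$ can be inserted, because $-\hbar v'/v\ge1$ for $r\ge2$. Since
$\int_\rho^\infty rF_\pm\le\frac12\int_\rho^\infty r^2|uu_\pm|$, we get
\eqref{tight}.

Finally $0<F_\pm(\rho)\le\int_\rho^\infty|uu_\pm|$. So the limit in \eqref{Flim}
is nonnegative on $(0,1)$ and tends to $0$ as $r\to1$. This forces
$\Omega_\pm^*=\Omega$.
\end{proof}

In particular, $I$ has a positive finite limit, and $\mu$ converges in total
variation to the probability measure $\mu_\infty$ on $(0,1)$ with density
proportional to $r^2f$. Define
\[
B_\infty(r):=\frac32\int_0^r\frac{-g'}{P^2},\qquad
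\Xi_\infty:=\frac{g}{2P^2}+B_\infty,\qquad
M_\infty:=\int_0^1\Xi_\infty\,d\mu_\infty .
\]

\begin{lemma}[Averaging]\label{lem:av}
\begin{itemize}
\item[(a)] Locally uniformly on $[0,1)$, we have $B\to B_\infty$ and
$\int_0^t\Xi\,d\mu\to\int_0^t\Xi_\infty\,d\mu_\infty$.
\item[(b)] There is $\delta_0>0$ such that eventually $\Xi\le4/5$ on
$(0,\delta_0]$.
\item[(c)] We have $\Xi_\infty'=-f'/P^3\ge0$, the function $\Xi_\infty$ is not
constant, and $M_\infty<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit}, both functions $s_\pm$ converge locally uniformly on
$[0,1)$ to
\[
s_\infty(r):=-\int_0^r\big(Q_\infty-\tfrac12\Omega^2\big)x^2f\,dx\ge0 .
\]
On compact subsets of $(0,1)$, \eqref{wkb} and \eqref{h} give, uniformly,
$S_\pm\to rP$, $\sigma\to1$, $h_\pm\to g$ and
\[
\eps=\frac{\sin^2\ph}{P^2}+o(1),\qquad
-h_-'=\frac{s_\infty\sin^2\ph}{r^2P^3}+o(1).
\]
The mean values of $\sin^2$ and $\sin^4$ are $1/2$ and $3/8$. Hence
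\begin{equation}\label{g}
-g'=\frac{s_\infty}{2r^2P^3}\ge0 .
\end{equation}
Furthermore, on such compact sets $A$ tends weakly to $g/(2P^2)$, and the
increments of $B$ tend to those of $B_\infty$.

Now consider a short interval $(0,\delta]$. There $u^2/\sin^2\ph$, $\hbar\ph'$
and $S'/(2u^2)$ all equal $1+O(\delta^2+\hbar)$. Therefore
\[
\eps\le\frac{ru^2}{S}=\big(1+O(\delta^2+\hbar)\big)
\frac{\ph\sin^2\ph}{2\int_0^\ph\sin^2}\le\frac32+O(\delta^2+\hbar).
\]
Here we used $\ph\sin^2\ph\le3\int_0^\ph\sin^2$. For $\ph\le\pi$ this follows
from the concavity of the sine, and for $\ph\ge\pi$ from
$\int_0^\ph\sin^2\ge\ph/2-1/4$. By \eqref{h0}, $h_\pm(0+)\to1/2$. Thus
\[
\limsup\,\sup_{(0,\delta]}A\le\tfrac34+O(\delta^2),\qquad
\limsup B(\delta)\le4\big(\tfrac12-g(\delta)\big)
\]
for small $\delta$. This proves (b), and together with the first paragraph it
proves (a).

The formula for $\Xi_\infty'$ follows by differentiation, using $f=gP$. Both $g$
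and $P$ are nonincreasing, so $f$ is nonincreasing, and it passes from $1/2$ to
$0$. Since $1-r\le P^2$ and $g\le1/2$, we have
$\mu_\infty((r,1))\le C(1-r)f(r)\le CP(r)^3$. Hence
\[
M_\infty=\Xi_\infty(0)+\int_0^1\mu_\infty((r,1))\,\Xi_\infty'(r)\,dr<\infty .
\qedhere
\]
\end{proof}

Near $r=1$ the asymptotics \eqref{wkb} are not available, and $Q$ may jump there
by an arbitrarily large amount. The next lemma deals with this region.

\begin{lemma}[Turning point]\label{lem:turn}
There are $\Lambda>M_\infty$ and $\rho_1<1$ such that eventually
$\overline M(t)\ge\Lambda$ for all $t\ge\rho_1$.
\end{lemma}

\begin{proof}
We have $\overline M(t)\ge B(t)$. So the claim follows from
Lemma~\ref{lem:av}(a) if $B_\infty(1-)>M_\infty$, and we assume from now on that
$B_\infty\le M_\infty$.

Then $\Xi_\infty$ is unbounded. Otherwise
\[
\frac{g(r)}{P(r)^2}=\frac{f(r)}{P(r)^3}\le\int_r^1\frac{-f'}{P^3}\to0
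\qquad\text{as }r\to1,
\]
which would give $B_\infty(1-)=\Xi_\infty(1-)>M_\infty$. It follows that
$g/P^2\to\infty$ as $r\to1$. Hence it suffices to prove that for each $\rho$
close to $1$, eventually
\begin{equation}\label{goal}
\overline M(t)\ge c\,\frac{g(\rho)}{P(\rho)^2}\qquad
\text{for all }t\ge\frac{1+\rho}2 .
\end{equation}
In this proof $c$, $C$ and the constants implicit in $\asymp$ are positive and
absolute.

Fix $\rho\ge1/2$ so close to $1$ that eventually
$\int_0^\infty rF_-\le2\int_0^\rho rF_-$. The quotient
$s_-(r)/\int_0^rxF_-\,dx$ is an average of $-q_-$ over $(0,r)$, so it is
nonincreasing. Therefore
\begin{equation}\label{quasi}
s_-(r')\le2s_-(r)\qquad\text{for }\rho\le r\le r' .
\end{equation}
Put $\eta:=2P(\rho)$ and $\ell:=\hbar/\eta$. Eventually $1-V\le\eta^2$ on
$[\rho,\infty)$. By Sturm comparison, the zeros of $u$ in this region are at
least $\pi\ell$ apart. Each is also at least $\pi\ell/2$ away from the next
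critical point of $u$, and hence from $1$.

\emph{Estimates near a zero.} Let $z\ge\rho+\ell$ be a zero of $u$. Write
$r=z+\ell x$ and $e_z=\hbar^2u'(z)^2$. For $|x|\le1$, Sturm comparison and the
concavity of $|u|$ on either side of $z$ give
\[
\sin|x|\le\frac{|u|}{\ell|u'(z)|}\le|x|,\qquad \cos x\le\frac{u'}{u'(z)}\le1 .
\]
Since $\eta$ is fixed and $\hbar\to0$, we eventually have, for all such $z$ and
$|x|\le1$,
\begin{equation}\label{cell}
u^2\asymp\frac{e_zx^2}{\eta^2},\qquad S_\pm\asymp e_z,\qquad
\eps\asymp\frac{x^2}{\eta^2},\qquad Q\le\frac{C\eta^2}{\ell^2}.
\end{equation}
The last bound is \eqref{Qbound} with $r'=1$.

By Lemma~\ref{lem:GST}, the function $y:=s_+/h_+\ge0$ solves the Riccati
equation $y'=-q_+rS_++y^2u^2/S_+^2$. For $Y:=\ell y/(\eta^2e_z)$, \eqref{cell}
yields
\[
\frac{dY}{dx}\ge-C+cx^2Y^2,\qquad
0\le-\frac{d}{dx}\log h_+\le CY\qquad |x|\le1 .
\]
If $Y$ were large at a point of $[-1,1/2]$, then it would be large at $1/2$ and
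would blow up before $x=1$. So $Y\le C$ on $[-1,1/2]$. Consequently $h_+$, and
with it the density $I^{-1}rS_+h_+$ of $\mu$, varies only by a bounded factor on
this interval.

Let $L_z$, $N_z$ and $R_z$ be the intervals on which $x$ ranges over
$[-\frac12,-\frac14]$, $(-\frac14,\frac14)$ and $[\frac14,\frac12]$,
respectively. Then
\begin{equation}\label{cells}
\mu(N_z)\le C\mu(R_z),\qquad \int_{N_z}|h_-'|\le C\int_{L_z}|h_-'| ,
\end{equation}
where the second bound follows from \eqref{h}, \eqref{quasi} and \eqref{cell}.

\emph{Estimates away from the zeros.} Let $z_0$ be the first zero of $u$ in
$[\rho+\ell,\infty)$, and let $z_1$ be the last. Put $r_0:=z_0-\ell/2$. By
\eqref{wkb}, $r_0\to\rho$. Let
\[
G:=[r_0,\infty)\setminus\bigcup_zN_z .
\]
On $G\cap[z_0,z_1]$, concavity of $|u|$ between zeros gives
$|u'|\le4|u|/\ell$, and hence eventually $S_+\le C\eta^2u^2$. Together with
\eqref{cell}, this shows that $\eps\ge c\eta^{-2}$ on $G\cap[r_0,z_1+\ell/2]$.
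For $r$ in this set, the second bound in \eqref{cells} gives
\[
\Xi(r)\ge\frac{c}{\eta^2}\Big(h_-(r)+\int_{G\cap[r_0,r]}|h_-'|\Big)
\ge\frac{c}{\eta^2}\Big(h_-(r)+\int_{r_0}^r|h_-'|\Big)
=\frac{c\,h_-(r_0)}{\eta^2},
\]
where $c$ has been decreased in the second step. By the last assertion of
Proposition~\ref{prop:cov}, this lower bound holds on all of $G$.

Let $t\ge r_0$. If $N_z$ meets $(t,\infty)$, then $R_z\subset G\cap(t,\infty)$.
So $\mu(G\cap(t,\infty))\ge c\,\mu((t,\infty))$ by the first bound in
\eqref{cells}. Since $\Xi\ge0$ and $h_-(r_0)\to g(\rho)$, we obtain
\eqref{goal}.
\end{proof}

\begin{pro}\label{prop:K}
For every $\delta>0$ there is $c(\delta)>0$ such that eventually
\[
K(t)\ge c(\delta)\,\mu_t(1-\mu_t)\qquad\text{for all }t\ge\delta .
\]
\end{pro}

\begin{proof}
By \eqref{K} we have to bound $\overline M-\underline M$ from below. Let
$\Lambda$ and $\rho_1$ be as in Lemma~\ref{lem:turn}, and choose
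$\gamma\in(0,1)$ with $(1-\gamma)\Lambda>M_\infty+\gamma$. For
$t\ge\rho\ge\rho_1$,
\[
\underline M(t)\le\frac1{\mu_\rho}\Big(\int_0^\rho\Xi\,d\mu
+\int_\rho^\infty A\,d\mu+(1-\mu_\rho)B(t)\Big).
\]
Here $A\,d\mu=I^{-1}h_+h_-r^2u^2\,dr$, and eventually $h_\pm\le1$. By
\eqref{tight} and Lemma~\ref{lem:av}(a) we can fix $\rho<1$ such that eventually
$\underline M(t)\le M_\infty+\gamma+\gamma B(t)$ for all $t\ge\rho$. Since
$B(t)\le\overline M(t)$, we conclude that
\[
\overline M(t)-\underline M(t)\ge(1-\gamma)\Lambda-M_\infty-\gamma>0
\qquad t\ge\rho .
\]

Now let $t\in[\delta,\rho]$. By Lemma~\ref{lem:av}(a), $\underline M(t)$ tends
uniformly to the $\mu_\infty$-average of $\Xi_\infty$ over $(0,t)$. Since
$\Xi\ge0$, the same lemma shows that $\overline M(t)$ is at least the average of
$\Xi_\infty$ over $(t,1)$, up to a uniform error $o(1)$. The difference of these
two averages is continuous in $t$, and it is positive by
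Lemma~\ref{lem:av}(c).
\end{proof}

It remains to deal with small $t$, where $K$ need not be positive.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the theorem were false, there would be a sequence of pairs $(V,n)$ with
$n\to\infty$ violating \eqref{main}. By Proposition~\ref{prop:cov} it suffices
to show that $\int K\,dQ>0$ eventually along a subsequence as above. We
distinguish two cases.

Suppose first that $s_\infty=0$ on $(0,1)$. Then $Q_\infty$ is constant, so
$V_\infty$ is a multiple of $r^2$ by \eqref{VQ}. By \eqref{g} we have $g=1/2$,
so $P=2f$ vanishes at $1$. Hence $V_\infty=r^2$,
$\Xi_\infty=\frac14(1-r^2)^{-1}$, and
\[
M_\infty=\frac14\,\frac{\int_0^1r^2(1-r^2)^{-1/2}\,dr}
{\int_0^1r^2(1-r^2)^{1/2}\,dr}=1 .
\]
As $\liminf M\ge M_\infty>4/5$, Lemma~\ref{lem:av}(b) and \eqref{K} show that
eventually $K>0$ on $(0,\delta_0]$. By Proposition~\ref{prop:K}, $K>0$ on all of
$(0,\infty)$. Since $Q$ is not constant, $\int K\,dQ>0$.

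Suppose next that $s_\infty(a)>0$ for some $a\in(0,1)$. From
$\int q_+\,d\mu=0$ we get
\[
\frac{s_+(a)}{I}=\int_a^\infty q_+\,d\mu
=\int_0^\infty\mu_{\min(a,t)}\big(1-\mu_{\max(a,t)}\big)\,dQ(t)
\le\int_0^\infty\mu_t(1-\mu_t)\,dQ(t).
\]
So the last integral is eventually at least some $2c_1>0$. On the other hand,
$Q\le32$ on $(0,1/2]$, so for $\delta\le1/2$ we eventually have
\[
\int_0^\delta\mu_t\,dQ(t)\le32\mu_\delta\le\gamma(\delta)
:=64\,\mu_\infty((0,\delta)),
\]
and $\gamma(\delta)\to0$ as $\delta\to0$. Choose $\delta_1\le1/2$ with
$\gamma(\delta_1)\le c_1$. Then choose $\delta<\min(\delta_0,\delta_1)$ with
$\gamma(\delta)<c(\delta_1)c_1$. Eventually $K(t)\ge-\mu_t$ on $(0,\delta]$ by
Lemma~\ref{lem:av}(b), and $K>0$ on $[\delta,\delta_1]$ by
Proposition~\ref{prop:K}. Applying that proposition on $[\delta_1,\infty)$ as
well, we arrive at
\[
\int_0^\infty K\,dQ\ge c(\delta_1)c_1-\gamma(\delta)>0 .\qedhere
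\]
\end{proof}

We turn to concave potentials, and take $\hbar=1$ again. The mechanism behind
Theorem~\ref{thm:B} is the familiar quantum reflection of a slow particle at a
sharp change of the potential, see \cite{FT}, which the WKB approximation
ignores. A strong corner nearly separates the half-line into two resonators, and
we tune a level of one to a level of the other.

\begin{lemma}[One corner]\label{lem:corner}
Let $W$ be continuous on $[0,\infty)$, with $W(r)=r$ for $r\ge r_0$, and let
$L>0$. There are arbitrarily large $t$ such that the potential
\[
V(r)=\begin{cases}W(r),& r\le t,\\ t+(r-t)/t,& r\ge t,\end{cases}
\]
satisfies $E_{n+1}-E_n>L\,(E_n-E_{n-1})$ for some $n$.
\end{lemma}

\begin{proof}
Let $0<a_1<a_2$ be the first two zeros of $\lambda\mapsto\Ai(-\lambda)$. Put
$\kappa=t^{-1/3}$, and consider the energies $E=t+\kappa^2\lambda$ with
$0<\lambda<a_2$. For $r\ge t$ the decaying solution is
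$\Ai(\kappa(r-t)-\lambda)$. Its logarithmic derivative at $t$ is
$\kappa Y(\lambda)$, where
\[
Y(\lambda):=\frac{\Ai'(-\lambda)}{\Ai(-\lambda)} .
\]
Since $Y'=\lambda+Y^2$, the function $Y$ increases on $(0,a_1)$ and on
$(a_1,a_2)$, with $Y(a_1\mp)=\pm\infty$.

Let $v$ solve $-v''+Wv=Ev$ with $v(0)=0$, $v'(0)=1$. Let $\alpha(t,E)$ be the
continuous angle with $\cot\alpha=v'(t)/v(t)$ and $\alpha(0,E)=0$. For large $t$
and $|E-t|\le1$,
\begin{equation}\label{alpha}
\frac{\partial\alpha}{\partial E}=\frac{\int_0^tv^2}{v(t)^2+v'(t)^2}
\asymp t^{1/2},
\end{equation}
with constants independent of $t$. To see this, normalize the denominator to be
$1$. On $[r_0,t]$ we then have $v=c_1\Ai(r-E)+c_2\Bi(r-E)$ with
$c_1^2+c_2^2\asymp1$. The asymptotics of the Airy functions on the negative axis
give $\int_{r_0}^tv^2\asymp t^{1/2}$, and $v^2+v'^2/E=O(t^{-1/2})$ at $r_0$. The
latter quantity varies by a bounded factor on $[0,r_0]$, and \eqref{alpha}
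follows.

The function $t\mapsto\alpha(t,t+\kappa^2a_1)$ is continuous and tends to
infinity. So there are arbitrarily large $t$ at which it is an odd multiple of
$\pi/2$, and we take such a $t$. By \eqref{alpha}, $\alpha$ varies only by
$O(t^{1/2}\kappa^2)=O(t^{-1/6})$ for $0<\lambda<a_2$. Hence
$X(\lambda):=\kappa^{-1}\cot\alpha$ is continuous and decreasing on this
interval, with
\[
X(a_1)=0,\qquad |X(\lambda)|\ge c\,t^{1/6}|\lambda-a_1| .
\]
The eigenvalues in our range of energies correspond to the zeros of $Y-X$. This
function increases strictly on $(0,a_1)$ and on $(a_1,a_2)$. Fix a small
$\gamma>0$. For large $t$, the function $Y-X$ is negative at $a_1-\gamma$ and
positive at $a_1+\gamma$. It therefore has exactly two zeros in $(0,a_2)$, one in
$(a_1-\gamma,a_1)$ and one in $(a_1,a_1+\gamma)$. Call the corresponding
eigenvalues $E_{n-1}$ and $E_n$. Then
\[
\frac{E_{n+1}-E_n}{E_n-E_{n-1}}\ge\frac{a_2-a_1-\gamma}{2\gamma},
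\]
which exceeds $L$ if $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We construct smooth, increasing, concave potentials $V_j$, each affine near
infinity, together with radii $R_j$ and indices $n_j$. Start with $V_0(r)=r$ and
$R_0=1$.

Suppose that $V_{j-1}$ and $R_{j-1}$ are given. After a change of scale and the
addition of a constant, neither of which affects ratios of gaps,
Lemma~\ref{lem:corner} applies to $V_{j-1}$. It produces a concave increasing
potential with one corner, located beyond $R_{j-1}$, whose ratio of gaps at some
index $n_j$ exceeds $j$. Round off the corner, keeping concavity. By the
min-max principle, a uniformly small change preserves the strict inequality.
This defines $V_j$, with $V_j=V_{j-1}$ on $[0,R_{j-1}]$.

Let $R$ be large, and let $\tilde V$ be any nondecreasing potential that tends
to infinity and agrees with $V_j$ on $[0,R]$. By Dirichlet--Neumann bracketing,
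the first $n_j+2$ eigenvalues of $\tilde V$ lie between those of $V_j$ on
$(0,R)$ with a Neumann and with a Dirichlet condition at $R$. Both converge to
the eigenvalues of $V_j$ as $R\to\infty$. We can thus choose $R_j>R_{j-1}+1$,
with $V_j(R_j)\ge j$, such that every such $\tilde V$ has a ratio of gaps greater
than $j$ at the index $n_j$.

The potential $V$ that equals $V_j$ on $[0,R_j]$ for each $j$ has all the
required properties.
\end{proof}

\end{document}
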